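\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\D}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A formula for the Lie model of every simplex\\ and for its subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For the simplex $\sigma=01\ldots n$, $n\ge2$, the formula reads
$$\D x_\sigma=-[a_n,x_\sigma]+\sum_{p=0}^{n-2}(-1)^px_{d_p\sigma}+\int_{[0,1]^{n-2}}c_\sigma\>.$$
It lives in the completed free graded Lie algebra with one generator for each face, $a_n$ being the last vertex. The integrand is the final entry of a triangular table of $\binom n2$ Baker--Campbell--Hausdorff products whose coefficients are polynomial differential forms. We prove that
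\begin{itemize}
\item together with the Lawrence--Sullivan formula on edges, it defines a derivation of square zero which respects faces and degeneracies;
\item this derivation is characterised by a flow condition which, for an edge, is that of Lawrence and Sullivan;
\item the same integrals give a DGLA homomorphism for every subdivision of a finite simplicial complex.
\end{itemize}
Formulae of this kind were previously available up to dimension four. A second construction gives every convex polytope a finite formula invariant under its whole symmetry group.
\end{abstract}

\section{Introduction}

This paper concerns the explicit description of the differential graded Lie algebras (DGLAs) which model cell complexes. We begin by recalling the setting.

A \emph{model} of a finite regular cell complex $X$ is a differential on the completed free Lie algebra $L(X)$ over $\mathbf Q$ having a generator $x_\sigma$ of degree $\dim\sigma-1$ for each cell. The vertices must satisfy the Maurer--Cartan equation, the linear part must be the cellular boundary, and $\D x_\sigma$ may involve only faces of $\sigma$. Equivalently, a model is a local $C_\infty$-coalgebra structure on the rational chains. Models of simplices underlie the extension of Quillen's rational homotopy theory to spaces which are not simply connected \cite{BFMT1}.

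Models can be built one bracket length at a time by obstruction theory. For an interval $e$ from $a$ to $b$, Lawrence and Sullivan \cite{LS} obtained all bracket lengths at once:
\begin{equation}\label{LS}
\D e=\ad_e b+\beta(\ad_e)(b-a)\>,\qquad
\beta(x)=\frac{x}{\exp x-1}=\sum_{i\ge0}\frac{B_i}{i!}x^i\>.
\end{equation}
They also showed that cutting the interval in two is modelled by the Baker--Campbell--Hausdorff (BCH) product. The second half of the problem they posed may be put as follows.

\begin{prob}
Find closed expressions, for cells of any dimension, for the differential of a model and for the homomorphisms which correspond to subdivisions.
\end{prob}

We understand a closed expression to be a finite composite of Lie operations, standard series such as $\beta$ and BCH, and integrations of polynomials. In this sense we solve the problem for simplicial complexes. Theorem~\ref{main} extends the existence, uniqueness and explicitness of \eqref{LS} to all simplices. The formula for the $n$-simplex has $n-1$ nested levels, like a table of divided differences, and it involves no recursion on bracket length and no equation to be solved. It yields a bound on the primes in denominators and a domain of convergence, both independent of $n$. Theorem~\ref{cosimp} passes to simplicial sets and Theorem~\ref{subdiv} gives the subdivision maps. These three theorems use an ordering of the vertices. Theorem~\ref{sym} gives a different and longer formula for the differential, which needs no ordering and applies to all convex polytopes.

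\vskip1ex\noindent{\bf Previous work:} Existence in all dimensions is due to Sullivan \cite{S}. Cheng and Getzler \cite{CG} obtain a model as an infinite sum over trees; see also \cite{RV}. Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT1} construct cosimplicial and symmetric models inductively, prove uniqueness up to isomorphism, and write out the triangle and the tetrahedron. The survey \cite{M} records closed formulae for the $n$-simplex as open for $n>3$. Fuentes \cite{Fu} has since treated $n=4$ by lifting the BCH product to degree one. We know of no such formula for $n\ge5$.

Explicit symmetric models are known for polygons \cite{GGL,GL1,BFMT2}, where they rest on the construction of a symmetric Maurer--Cartan element. Griniasty and Lawrence \cite{GL2} treat polyhedral 3-cells, and their cube is invariant under the symmetries which fix the ends of a diagonal. They also indicate the subdivision maps in dimension two. Dupont's homotopy has been studied in connection with stellar subdivision in \cite{Al}.

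Several of our tools are classical. Section~3 combines Adams' cubes of paths \cite{A}, Kan's twisting functions \cite{K} with values in Hinich's simplicial Deligne groupoid \cite{H}, and the nested interpolation familiar from geodesic simplices \cite{D}. The operator $h$ below is the cubical version of Dupont's homotopy \cite{D}, whose advantage over the simplicial one is pointed out by Getzler \cite{Ge}. Section~6 uses a standard formula for lifting idempotents \cite{Fe}, and it follows \cite{BFMT1,GL2} in completing a facet to a cycle and averaging over symmetries.

\section{Preliminaries on flows and forms}

{\bf Free Lie algebras.} Free Lie algebras are graded, finitely generated and completed with respect to \emph{length}, the number of letters in a monomial. All maps are continuous. Homogeneous elements whose linear parts form a basis of the space of generators are again free generators. The completed enveloping algebra $U$ of $L$ acts on $L$ through the adjoint representation, and we write this action as $g\cdot x$. In degree zero, $x*y=\log(\exp x\exp y)$ is the BCH product. It is a group law, and the inverse of $x$ is $-x$.

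Let $\D$ be a derivation of degree $-1$, not yet assumed to have square zero. Then $\D^2$ is also a derivation, so it vanishes if it does so on generators. An element $a$ of degree $-1$ is \emph{flat} if $\D a+\frac12[a,a]=0$. In that case $\D_a=\D+\ad_a$ satisfies $\D_a^2=\D^2$.

\vskip1ex\noindent{\bf Flows.} Following \cite{LS}, an element $y$ of degree zero generates the flow $du/dt=\D y-[y,u]$. The solution starting at $a$ is $u(t)=g^{-1}ag+g^{-1}\D g$, where $g=\exp(ty)$. We say that $y$ \emph{carries $a$ to $b$} if $u(1)=b$, that is, if
\begin{equation}\label{gauge}
\D g=gb-ag\qquad\text{for }g=\exp y\>.
\end{equation}
Three facts are immediate from \eqref{gauge}.
\begin{itemize}
\item[(F1)] If $y$ carries $a$ to $b$ and $y'$ carries $b$ to $b'$, then $y*y'$ carries $a$ to $b'$, and $-y$ carries $b$ to $a$.
\item[(F2)] $y$ carries $a$ to itself if and only if $\D_ay=0$.
\item[(F3)] If $g\in U$ has degree zero and $\D g=gb-ag$, then $\D_a(g\cdot x)=g\cdot\D_bx$.
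\end{itemize}
By \cite[Theorem 1]{LS}, if $a$ and $b$ are flat, then $e$ carries $a$ to $b$ exactly when \eqref{LS} holds, and in that case $\D^2e=0$.

\vskip1ex\noindent{\bf Forms on a cube.} Let $\Omega$ be the algebra of rational polynomial differential forms in an ordered finite set of variables $t_i$, with $dt_i$ in degree $-1$. We complete $\Omega\otimes L$ with respect to length, write forms on the left, and use the Koszul sign rule. The total derivation is $D=d+\D$. Everything said about flows applies to $(\Omega\otimes L,D)$.

Write a form as $\phi+dt_i\,\psi$, with $\phi$ and $\psi$ free of $dt_i$, and put
\begin{align*}
P_i(\phi+dt_i\,\psi)&=(1-t_i)\,\phi|_{t_i=0}+t_i\,\phi|_{t_i=1}+dt_i\int_0^1\psi\>,\\
h_i(\phi+dt_i\,\psi)&=\int_0^{t_i}\psi-t_i\int_0^1\psi\>,
\end{align*}
where the coefficients of $\psi$ are integrated in the variable $t_i$. Set
$$P=\prod_iP_i\>,\qquad h=\sum_i\Big(\prod_{l<i}P_l\Big)h_i\>.$$
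Neither operator introduces a new variable into a form. Both act on $\Omega\otimes L$ through the first factor. By Lemma~\ref{homotopy} of the Appendix, for any $a\in L$ of degree $-1$ the operator $D_a=d+\D_a$ satisfies
\begin{equation}\label{Dh}
D_ah+hD_a=1-P\>,\qquad D_aP=PD_a\>.
\end{equation}

\section{The DGLA model for the simplex}

Faces of $\Delta^n$ are written as increasing words in $0,\ldots,n$. The word $d_p\sigma$ is $\sigma$ with the letter in position $p$ removed, positions being counted from zero. We write $a_i$ for $x_i$ and $e_{ij}$ for $x_{ij}$, and attach a variable $t_i$ to each vertex.

For a word $\tau$ and a non-empty subword $\rho=i_0\ldots i_r$, let
$$\omega^\tau_\rho=(1-t_{i_0})\,dt_{i_r}\cdots dt_{i_1}\prod_{l\in\tau\setminus\rho,\ l>i_0}t_l\>,$$
with the convention that the variable of the first letter of $\tau$ is replaced by $0$. A face of dimension at least two will be written $\sigma=\tau kj$, where $k<j$ are its last two vertices. We collect the generators ending in $kj$ into an element of degree one,
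$$w_\sigma=\sum_{\emptyset\ne\rho\subset\tau}(-1)^{\dim\rho}\,\omega^\tau_\rho\,x_{\rho kj}\>.$$
Starting from $y_{ij}=e_{ij}$, define elements of degree zero in $\Omega\otimes L(\Delta^n)$ by
\begin{equation}\label{table}
\begin{aligned}
c_\sigma&=(-y_{\tau j})*y_{\tau k}*e_{kj}\>,\\
z_\sigma&=t_k\,c_\sigma+dt_k\,(w_\sigma+hc_\sigma)\>,\\
y_\sigma&=e_{kj}*(-z_\sigma)\>.
\end{aligned}
\end{equation}
These definitions make no reference to a differential. To reach $c_{01\ldots n}$ one needs only the $\binom n2$ words $01\ldots kj$ with $1\le k<j\le n$.

If $\tau=i_0\ldots i_r$, then $c_\sigma$ and $w_\sigma$ are forms in $t_{i_1},\ldots,t_{i_r}$. We denote by $\int c_\sigma$ the integral over $[0,1]^r$ of the coefficient of $dt_{i_r}\cdots dt_{i_1}$; for $r=0$ this is $c_\sigma$ itself. The only generators occurring in $c_\sigma$ are $e_{kj}$ and the faces of $\tau j$ and $\tau k$ of positive dimension.

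\begin{thm}\label{main}
For every $n$ there is exactly one derivation $\D$ of degree $-1$ on $L(\Delta^n)$ such that the vertices are flat and, for each face $\sigma$ with last two vertices $k<j$, the element $y_\sigma$ carries $a_k$ to $a_j$. It is given by \eqref{LS} on edges, and on a face of dimension $m\ge2$ by
\begin{equation}\label{formula}
\D x_\sigma=-[a_j,x_\sigma]+\sum_{p=0}^{m-2}(-1)^px_{d_p\sigma}+\int c_\sigma\>.
\end{equation}
Its square is zero and its linear part is the simplicial boundary.
\end{thm}

\begin{proof}
Call a face \emph{good} if it satisfies the flow condition of the theorem. An edge with flat ends is good exactly when \eqref{LS} holds. So let $\D$ be any derivation with flat vertices and good edges, and for $\dim\sigma\ge2$ let $R_\sigma$ be the left side of \eqref{formula} minus the right side.

Fix $\sigma=\tau kj$ and put $a=a_j$. Lemmas~\ref{whitney} and~\ref{faces} give, respectively,
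\begin{align*}
D_aw_\sigma&=\sum_{\rho}\omega^\tau_\rho\Big(\D_ax_{\rho kj}-\sum_{p=0}^{\dim\rho}(-1)^px_{(d_p\rho)kj}\Big)+e_{kj}\>,\\
Pc_\sigma&=\sum_{\rho}\omega^\tau_\rho\,I_{\rho kj}\>,
\end{align*}
where $I_{\rho kj}$ is the integral of $c_{\rho kj}$ over its cube. In the first line, $e_{kj}$ compensates for the terms with $\dim\rho=0$, whose forms $\omega^\tau_\rho$ add up to $1$. These terms call for a convention in \eqref{formula}, which we now fix for the whole paper, including the abstract.
\begin{quote}
\emph{For $m=2$ the sum in \eqref{formula} is omitted}, since its one term $e_{kj}$ is already a factor of $c_\sigma$. Thus $\D x_{ikj}=-[a_j,x_{ikj}]+c_{ikj}$.
\end{quote}
With this reading of $R_\sigma$, the two identities combine to give
\begin{equation}\label{defect}
D_aw_\sigma-Pc_\sigma=\sum_{\emptyset\ne\rho\subset\tau}\omega^\tau_\rho\,R_{\rho kj}\>.
\end{equation}

Suppose that $\tau j$ and $\tau k$ are good, and let $l$ be the last letter of $\tau$. The three factors of $c_\sigma$ carry $a_j$ to $a_l$, then $a_l$ to $a_k$, then $a_k$ to $a_j$. By (F1) and (F2),
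\begin{equation}\label{closed}
D_ac_\sigma=0\>.
\end{equation}
Hence $D_ahc_\sigma=c_\sigma-Pc_\sigma$ by \eqref{Dh}, and
\begin{equation}\label{Dz}
D_az_\sigma=dt_k\,c_\sigma-dt_k\,(D_aw_\sigma+c_\sigma-Pc_\sigma)
=-dt_k\sum_\rho\omega^\tau_\rho\,R_{\rho kj}\>.
\end{equation}
Moreover, by (F1) and (F2) again, $\sigma$ is good if and only if $D_az_\sigma=0$.

If all faces are good, the component of highest form degree in \eqref{Dz}, which is the one with $\rho=\tau$, shows that $R_\sigma=0$. This gives uniqueness.

Conversely, define $\D$ by \eqref{formula}, so that every $R_\sigma$ vanishes. Then \eqref{Dz} shows, by induction on dimension, that every face is good. In particular \eqref{closed} always holds. Equation \eqref{defect} now says that $D_aw_\sigma=Pc_\sigma$, so
$$\D^2w_\sigma=D_a^2w_\sigma=PD_ac_\sigma=0\>.$$
The component of highest form degree gives $\D^2x_\sigma=0$.

Finally we find the linear part. For a triangle it is that of $c_{ikj}$, namely $e_{kj}-e_{ij}+e_{ik}$. Let $\sigma=01\ldots m$ with $m\ge3$. Up to terms of form degree zero, $c_\sigma$ has the same linear part as $z_{\tau j}-z_{\tau k}$. The only term of form degree $m-2$ in $z_{\tau j}$ is $(-1)^{m-3}dt_{m-2}\cdots dt_1\,x_{\tau j}$, and likewise for $z_{\tau k}$. Since $\tau j=d_{m-1}\sigma$ and $\tau k=d_m\sigma$, the integral supplies the two missing faces with the correct signs.
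\end{proof}

\begin{rem}
For the triangle we recover the known formula
$$\D_{a_2}x_{012}=c_{012}=(-e_{02})*e_{01}*e_{12}\>.$$
For the tetrahedron, let a prime denote the action of $\exp(-e_{23})$, and put $f(t)=(tc_{013})*c_{123}*(-tc'_{012})$. We have $z_{01j}=t_1c_{01j}+dt_1\,x_{01j}$ and $c_{0123}=z_{013}*c_{123}*(-z'_{012})$. The formula for the derivative of the exponential then gives
$$\D_{a_3}x_{0123}=x_{123}-x_{023}+\int_0^1V(t)\,dt\>,$$
where
$$V(t)=\beta(\ad_{f(t)})\,\beta(t\ad_{c_{013}})^{-1}x_{013}
-\beta(-\ad_{f(t)})\,\beta(t\ad_{c'_{012}})^{-1}x'_{012}\>.$$
If vertices and edges are set to zero, every series terminates. For example,
\begin{align*}
\D x_{01234}=\sum_{p=0}^4(-1)^px_{d_p(01234)}
&+\tfrac18[x_{013}-x_{012},\,x_{024}+x_{124}]\\
&-\tfrac18[x_{014}-x_{012},\,x_{023}+x_{123}]\>.
\end{align*}
\end{rem}

\begin{cor}
{\rm(a)} In every dimension, the part of $\D x_\sigma$ of length $\ell$ is a combination of Lie monomials with coefficients in $\mathbf Z[1/\ell!]$.

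{\rm(b)} There is an $\varepsilon>0$, independent of $n$, with the following property. Replace the generators by elements of the same degrees in a graded Banach Lie algebra with $\|[x,y]\|\le\|x\|\,\|y\|$. If all $\|e_{ij}\|\le\varepsilon$, then every series in \eqref{table} converges to a smooth form on the closed cube, however large the other generators are.
\end{cor}

\begin{proof}
(a) This is clear for vertices. It holds for edges because $\beta$ is the inverse of $\sum x^i/(i+1)!$. Now consider those elements of $\Omega\otimes L$ whose part of length $\ell$, for each $\ell$, has coefficients in $\mathbf Z[1/\ell!]$ and polynomial degree at most $\ell$ in each pair $(t_i,dt_i)$. They include $e_{ij}$ and $w_\sigma$. They are closed under brackets, and under $*$ by Dynkin's formula. They are closed under $h$ and $\int$, which divide only by integers at most $\ell$. They may also be multiplied by $t_k$ or $dt_k$ when these do not yet occur. So they include everything in \eqref{table}, and $\int c_\sigma$.

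(b) The product $*$ is analytic near zero, and forms of positive degree are nilpotent. It is therefore enough to keep the components $c^0_\sigma$ of form degree zero uniformly small. Let $\sigma=\tau lkj$ with $\tau$ non-empty. As a function of $t=t_l$, the element $c^0_\sigma$ equals
$$f(t)=(t\,c^0_{\tau lj})*c_{lkj}*\big(-t\exp(-e_{kj})\cdot c^0_{\tau lk}\big)\>.$$
We have $f(0)=c_{lkj}$, and $f(1)=c^0_{\tau kj}$ by the cancellation in the proof of Lemma~\ref{faces}. There is an absolute constant $C$ such that, for small $M$, we have $\|f''\|\le CM^2$ on $[0,1]$ whenever the three factors of $f(1)$ have norm at most $2M$. Fix such an $M$ with $CM\le\frac12$. Choose $\varepsilon\le M$ so that $\exp\varepsilon\le2$ and $\|c_{lkj}\|\le M/2$ for all triangles. If $\|c^0\|\le M$ for all words shorter than $\sigma$, then
$$\|f(t)\|\le(1-t)\tfrac M2+tM+(1-t)CM^2\le M\>.$$
By induction the bound holds in all dimensions.
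\end{proof}

\noindent{\bf Geometric interpretation.} The product $y_{01}*y_{012}*\cdots*y_{01\ldots n}$ is a family of gauge transformations from $a_0$ to $a_n$, parametrised by the cube with coordinates $t_1,\ldots,t_{n-1}$. By the proof of Lemma~\ref{faces}, it skips the vertex $i$ when $t_i=1$, and it breaks into a composite at $i$ when $t_i=0$. It may thus be thought of as parallel transport along Adams' cube of paths in the simplex. The term $t_kc_\sigma$ in \eqref{table} interpolates between the route through $k$ and the route avoiding $k$. To make the interpolation closed one needs a primitive of $c_\sigma$. The operator $h$ finds a primitive for all but the part $Pc_\sigma$, which has one coefficient for each face ending in $kj$, and the generators attached to those faces account for the rest.

\section{The DGLA model of a simplicial set}

To identify or collapse faces, we need the formula to be compatible with all simplicial operators. A weakly increasing map $\varphi$ of vertices defines a homomorphism of Lie algebras, sending $x_\sigma$ to $x_{\varphi(\sigma)}$ if $\varphi$ is injective on $\sigma$, and to zero otherwise.

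\begin{thm}\label{cosimp}
These homomorphisms commute with $\D$, so $L(\Delta^\bullet)$ is a cosimplicial DGLA. Hence \eqref{LS} and \eqref{formula}, with degenerate simplices read as zero, define a functorial DGLA $L(K)$ on the non-degenerate simplices of any finite simplicial set $K$.
\end{thm}

\begin{proof}
The formula for $\D x_\sigma$ depends only on the ordered set $\sigma$, which settles injective maps. It remains to treat the map $s$ which sends $i'=i+1$ to $i$ and fixes the other vertices. It commutes with $\D$ on faces not containing both $i$ and $i'$. It does so on the edge $ii'$ by \eqref{LS}.

Let $\sigma=\tau kj$ contain $i$ and $i'$, and let $\mu$ be the substitution $t_i\mapsto t_it_{i'}$ in forms. We claim that $sz_\sigma=0$ if $\sigma$ ends in $ii'$ or is a triangle, and that $sz_\sigma=\mu z_{\sigma\setminus i'}$ otherwise.

First let $kj=ii'$. Then $sy_{\tau j}=sy_{\tau k}$ and $se_{kj}=0$, so $sc_\sigma=0$. Also $sw_\sigma=0$. Therefore $sz_\sigma=sy_\sigma=0$.

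Next let $k=i'$, so that $\tau$ ends in $i$. Then $sy_{\tau k}=0$ and $sc_\sigma=(-y_{\tau j})*e_{ij}$. If $\tau=i$, both $sc_\sigma$ and $sw_\sigma$ vanish. Otherwise, writing $c=c_{\tau j}$ and $W=w_{\tau j}+hc$, we have
$$sc_\sigma=z_{\tau j}=t_ic+dt_i\,W\>,\qquad sw_\sigma=t_iw_{\tau j}\>.$$
Since $Pw_{\tau j}=w_{\tau j}$, Lemma~\ref{homotopy} gives $hW=0$ and then $h(sc_\sigma)=t_ihc$. So
$$sz_\sigma=t_{i'}(t_ic+dt_i\,W)+t_i\,dt_{i'}\,W=\mu z_{\tau j}\>.$$
In both cases $sy_\sigma=\mu y_{\sigma\setminus i'}$.

Lastly let $i$ and $i'$ lie in $\tau$. By the previous case and induction on dimension, $sc_\sigma=\mu c_{\sigma\setminus i'}$. We also have $sw_\sigma=\mu w_{\sigma\setminus i'}$. Indeed, the coefficient of $x_{\rho kj}$ in $sw_\sigma$ depends on $t_i$ and $t_{i'}$ through one of the factors
$$1\>,\qquad t_it_{i'}\>,\qquad t_{i'}\,dt_i+t_i\,dt_{i'}\>,\qquad(1-t_i)t_{i'}+(1-t_{i'})\>.$$
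The first two occur when $i\notin\rho$, the third when $i$ is a later letter of $\rho$, and the fourth when $i$ is its first letter. They are the images under $\mu$ of $1$, $t_i$, $dt_i$ and $1-t_i$, as required; if $i$ is the first letter of $\tau$, put $t_i=0$ throughout. Since $h$ commutes with $\mu$ by Lemma~\ref{homotopy}, we obtain $sz_\sigma=\mu z_{\sigma\setminus i'}$ and $sy_\sigma=\mu y_{\sigma\setminus i'}$. The claim is proved.

As $\mu$ commutes with $d$, the claim gives $D_{sa_j}(sz_\sigma)=0$. Subtracting $s(D_{a_j}z_\sigma)=0$ leaves $(\D s-s\D)z_\sigma=0$. Now $z_\sigma$ is $\pm dt_k\,\omega^\tau_\tau\,x_\sigma$ plus terms involving only proper faces of $\sigma$. By induction on dimension $\D s-s\D$ annihilates those terms, and hence it annihilates $x_\sigma$.
\end{proof}

For example, collapsing the boundary of $\Delta^n$ to a point gives the $n$-sphere, with generators $a$, $x$ and $\D x=-[a,x]$. The case $n=1$ is the circle of \cite{LS}.

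\section{Subdividing simplices}

Let $K$ be a finite simplicial complex and $K'$ a subdivision, each with a total order on its vertices. Write $\sigma'$ for the subcomplex of $K'$ which subdivides $\sigma$. A \emph{subdivision map} is a DGLA homomorphism $L(K)\to L(K')$ which sends each $x_\sigma$ into $L(\sigma')$ and whose linear part is the usual subdivision of chains.

The basic case is the stellar subdivision at a simplex $\rho$, with the new vertex $v$ placed first in the order. Let $K^+$ consist of $K$ and all simplices $v\pi$ with $\pi\cup\rho\in K$, where $\pi$ may be empty. Then $K'$ is obtained from $K^+$ by deleting the pairs $\sigma$, $v\sigma$ with $\rho\subset\sigma\in K$. We allow $\rho$ to be a vertex. In that case $K'$ is $K$ with this vertex moved to the front of the order.

Define a homomorphism of Lie algebras $\Phi\colon L(K^+)\to L(K')$ as follows. It is the identity on $L(K')$. For $\rho\subset\sigma\in K$ with $\dim\sigma=m$, put $\Phi(x_{v\sigma})=0$ and
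\begin{equation}\label{Phi}
\Phi(x_\sigma)=
\begin{cases}
a_v&m=0,\\[2pt]
\Phi\big((-e_{vk})*e_{vj}\big)&m=1,\ \sigma=kj,\\[2pt]
\Phi\Big(\sum_{p=0}^{m-2}(-1)^px_{v\,d_p\sigma}-\int c_{v\sigma}\Big)&m\ge2.
\end{cases}
\end{equation}
Each generator on the right either contains $v$ or is a proper face of $\sigma$. So \eqref{Phi} is evaluated by finitely many substitutions.

\begin{thm}\label{subdiv}
For a stellar subdivision, the restriction of $\Phi$ to $L(K)$ is a subdivision map. For an arbitrary subdivision and arbitrary orderings, a subdivision map is obtained by composing finitely many maps \eqref{Phi} with one map from Theorem~\ref{cosimp}.
\end{thm}

\begin{proof}
Comparison with Theorem~\ref{main} shows that \eqref{Phi} says precisely that $\Phi(\D x_{v\sigma})=0$. The linear part of $\D x_{v\sigma}$ is $x_\sigma$ plus simplices containing $v$. Therefore $L(K^+)$ is freely generated by the generators of $L(K')$ together with the elements $x_{v\sigma}$ and $\D x_{v\sigma}$ for $\sigma\supset\rho$. On each of these $\Phi\D=\D\Phi$, so $\Phi$ is a DGLA homomorphism.

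Only faces of $v\sigma$ enter \eqref{Phi}, so $\Phi(x_\sigma)\in L(\sigma')$. The linear part of $\Phi$ is thus a chain map which preserves the augmentation and sends each $\sigma$ to a chain in $\sigma'$. There is only one such map. Indeed, if two of them agree below dimension $m\ge1$, their difference on an $m$-simplex $\sigma$ is an $m$-cycle in the acyclic $m$-dimensional complex $\sigma'$, and so it is zero. This proves the first statement.

Now let $K'$ be any subdivision. By the simplicial approximation theorem, there are an iterated barycentric subdivision $K''$ of $K$ and a simplicial approximation $\varphi\colon K''\to K'$ to the identity. It sends the subdivision of each $\sigma\in K$ into $\sigma'$. A barycentric subdivision is a sequence of stellar subdivisions, taken in decreasing order of dimension. Further stellar subdivisions at vertices produce any ordering of $K''$ we like, and we choose one for which $\varphi$ is weakly increasing. The composite $L(K)\to L(K'')\to L(K')$ is a DGLA homomorphism sending $x_\sigma$ into $L(\sigma')$. The preceding paragraph identifies its linear part.
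\end{proof}

\begin{rem}
For an interval with midpoint $v$ we get $\Phi(e_{01})=(-e_{v0})*e_{v1}$. This is \cite[Theorem 2]{LS}, with the first half of the interval oriented backwards.
\end{rem}

\section{Symmetric models of polytopes}

In this section cells are convex polytopes. Reversing the orientation of a cell changes the sign of its generator, which is consistent with \eqref{LS} by (F1). We write $\bd\sigma$ for the boundary complex of $\sigma$, and $L^+$ for the closed subalgebra generated by the cells of positive dimension.

The explicit symmetric models of \cite{GGL,GL1,GL2} base a cell at a symmetric flat element of $L$. It is enough to have such an element in $U$, and there it can be written down. Let $\sigma$ have dimension at least two and $N$ vertices. Define an $N\times N$ matrix $E$ over $U$ by letting $NE_{ij}$ be the mean of $\exp(e_{ii_1})\cdots\exp(e_{i_rj})$ over all shortest edge paths from $i$ to $j$ in $\sigma$. In particular $NE_{ii}=1$. The constant term of $E$ is idempotent, so we may put
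\begin{gather*}
\Pi=\tfrac12+\big(E-\tfrac12\big)\big(1+4(E^2-E)\big)^{-1/2}\>,\\
u_i=\sum_j\Pi_{ij}\>,\qquad
v_j=\Big(\sum_{k,l}\Pi_{kl}\Big)^{-1}\sum_i\Pi_{ij}\>,\qquad
\alpha_\sigma=\sum_jv_ja_j\>.
\end{gather*}
We write $u^\sigma_i$ when the cell needs to be named. The element $\alpha_\sigma$ is fixed by every combinatorial symmetry of $\sigma$. By Lemma~\ref{centre}, $u_i$ has constant term $1$ and
\begin{equation}\label{transport}
\D_{a_i}(u_i\cdot x)=u_i\cdot(\D x+\alpha_\sigma\cdot x)\>.
\end{equation}

By a \emph{finite expression} we mean here one formed in finitely many steps from the following operations: linear combinations with polynomial forms as coefficients, brackets, BCH products, integration over $[0,1]$, and the series $\exp T$, $(1+T)^{-1}$ and $(1+T)^{-1/2}$. In these series $T$ is a length-raising linear operator, or a matrix of such, itself given by a finite expression. These operations commute with substitution for the generators, provided each integration is given a variable of its own.

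\begin{thm}\label{sym}
Every finite complex of convex polytopes has a model in which all combinatorial isomorphisms between cells commute with the differential, and in which, for $\dim\sigma\ge2$,
$$\D x_\sigma=-\alpha_\sigma\cdot x_\sigma+\zeta_\sigma\>,$$
where $\zeta_\sigma\in L^+(\bd\sigma)$ is a finite expression. For a polygon,
$$\D x_\sigma=\sum_jv_j\cdot\big(b_j-[a_j,x_\sigma]\big)\>,$$
where $b_j$ is the BCH product of the edges around the oriented boundary, starting at $j$. In higher dimensions $\zeta_\sigma$ is given by \eqref{zeta} below.
\end{thm}

\begin{proof}
We use induction on $\dim\sigma$. Write $\D_\alpha x=\D x+\alpha_\sigma\cdot x$. By \eqref{transport} and $\D^2u_i=0$, we have $\D_\alpha^2=\D^2$. So we need a $\D_\alpha$-cycle $\zeta_\sigma$ whose linear part is the cellular boundary and which satisfies $g\zeta_\sigma=\sgn(g)\zeta_\sigma$. Here $g$ runs through the group $\Gamma$ of combinatorial symmetries of $\sigma$, and $\sgn$ records the effect on orientation. It suffices to do this for one polytope of each combinatorial type. Its transfer to any other cell of that type does not depend on the isomorphism used.

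For a polygon, $\exp(e_{ij})\cdot b_j=b_i$ whenever $i$ and $j$ are adjacent. The column $(b_j)$ is therefore fixed by $E$, and hence by $\Pi$. Since $\Pi_{ij}=u_iv_j$ by Lemma~\ref{centre}, the element $\zeta_\sigma=\sum v_j\cdot b_j$ satisfies
\begin{equation}\label{polygon}
u_i\cdot\zeta_\sigma=b_i\>.
\end{equation}
As $\D_{a_i}b_i=0$ by (F2), it is a $\D_\alpha$-cycle. Its linear part is correct because each $v_j$ has constant term $1/N$. Its symmetry follows from $gb_j=\sgn(g)b_{gj}$.

Let $\dim\sigma\ge3$. The complex $\bd\sigma$ is shellable \cite{BM}. Consequently it has a facet $\tau$ whose removal leaves a complex $Y$ which collapses to a vertex $o$ \cite{Ch,Fo}. Thus $Y$ is built from $o$ by successively adding pairs of cells $(\pi,\rho)$, where $\pi$ is a facet of $\rho$ and all other proper faces of $\rho$ are already present. Put $a=a_o$, and orient $\tau$ as part of the boundary of $\sigma$.

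If the cell $\rho$ of a pair is an edge, set $\xi_\rho=x_\rho$. Otherwise choose an edge path from $o$ to a vertex $i$ of $\rho$, using only edges added before this pair. Let $G$ be the product of the exponentials of its edges, and set $\xi_\rho=Gu^\rho_i\cdot x_\rho$. Define $\xi_\tau$ in the same way, using a path in $Y$. Put $\eta_\rho=\D_a\xi_\rho$. For $\dim\rho\ge2$, including $\rho=\tau$, (F3) and \eqref{transport} give
$$\eta_\rho=Gu^\rho_i\cdot\zeta_\rho\in L^+(Y)\>.$$

We check, pair by pair, that each generator of $L^+(Y)$ is a finite expression in the $\xi_\rho$ and in those $\eta_\rho$ with $\dim\rho\ge2$, where $\rho$ runs through the pairs. There is nothing to do when $\rho$ is an edge. If $\dim\rho=2$, then by \eqref{polygon} $G^{-1}\cdot\eta_\rho$ is a BCH product in which $\pm x_\pi$ occurs once and the other factors are earlier edges. We solve for $x_\pi$ in the group. If $\dim\rho\ge3$, then $\eta_\rho$ and $x_\pi$ have the same positive degree, and $L^+$ has no generators of negative degree. Hence $\eta_\rho=Qx_\pi+\eta_\rho|_{x_\pi=0}$, where the linear operator $Q$ involves only earlier edges and is $\pm1$ plus a length-raising operator. So $x_\pi=Q^{-1}(\eta_\rho-\eta_\rho|_{x_\pi=0})$. In both cases $x_\rho=(Gu_i^\rho)^{-1}\cdot\xi_\rho$.

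The element $a$ and the elements $\xi_\rho$, $\eta_\rho$ of all the pairs generate $L(Y)$ freely, as their linear parts show. Define a homomorphism $H\colon L(Y)\to\Omega\otimes L(Y)$ by
$$H(a)=a\>,\qquad H(\xi_\rho)=t\xi_\rho\>,\qquad H(\eta_\rho)=t\eta_\rho+dt\,\xi_\rho\>.$$
Then $H\D_a=D_aH$. By the previous paragraph, $H(\eta_\tau)$ is a finite expression, lies in $\Omega\otimes L^+(Y)$ and vanishes at $t=0$. At $t=1$ it equals $\eta_\tau$. Write it as $\phi(t)+dt\,\psi(t)$. Since $\D_a\eta_\tau=0$, we have $\phi'=\D_a\psi$. Hence $\int_0^1H(\eta_\tau)=\int_0^1\psi$ is a $\D_a$-primitive of $\eta_\tau$.

It follows that $\xi_\tau-\int_0^1H(\eta_\tau)$ is a $\D_a$-cycle in $L^+(\bd\sigma)$. Its linear part is a top-dimensional cycle of the sphere $\bd\sigma$ with coefficient $1$ on $\tau$, so it is the cellular boundary of $\sigma$. Put
\begin{equation}\label{zeta}
\zeta_\sigma=\frac1{|\Gamma|}\sum_{g\in\Gamma}\sgn(g)\;
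g\Big((u^\sigma_o)^{-1}\cdot\Big(\xi_\tau-\int_0^1H(\eta_\tau)\Big)\Big)\>.
\end{equation}
By induction $\Gamma$ commutes with $\D$ on $L(\bd\sigma)$, and it fixes $\alpha_\sigma$. So by \eqref{transport} every summand is a $\D_\alpha$-cycle with the required linear part. The average has the required symmetry.
\end{proof}

\begin{rem}
In particular the cube of any dimension has a finite formula invariant under its full symmetry group. On a simplex this model differs from that of Theorem~\ref{main}, and we do not assert the Corollary or Theorem~\ref{cosimp} for it.
\end{rem}

\section{Appendix: Lemmas on forms and matrices}

Four computations were postponed. The first three do not involve $\D$.

\begin{lem}\label{homotopy}
{\rm(a)} $dh+hd=1-P$, $dP=Pd$ and $h^2=hP=0$.

{\rm(b)} $h$ commutes with restriction to $t_i=0$ and to $t_i=1$. If $\phi$ involves only variables preceding $t_k$, then $h(t_k\phi)=t_kh\phi$ and $h(dt_k\,\phi)=-dt_k\,h\phi$.

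{\rm(c)} If $t_i$, $t_{i'}$ are consecutive variables and $\mu$ is the substitution $t_i\mapsto t_it_{i'}$, then $h\mu=\mu h$ on forms not involving $t_{i'}$.
\end{lem}

\begin{proof}
Operators with different indices commute in the graded sense. For one index, the definitions give $dh_i+h_id=1-P_i$, $dP_i=P_id$ and $h_i^2=h_iP_i=P_ih_i=0$. Part (a) follows, the first identity by telescoping.

Restriction to $t_i=0$ or $1$ annihilates the image of $h_i$ and is unchanged by composition with $P_i$. On forms free of $t_i$ we have $h_i=0$ and $P_i=1$. Also $h_k(t_k\phi)=h_k(dt_k\,\phi)=0$. This proves (b).

For (c), the other variables play no part, and we need only check
$$P_iP_{i'}\mu=\mu P_i\>,\qquad(h_i+P_ih_{i'})\mu=\mu h_i$$
on forms in $t_i$. On a function $F$, both sides of the first identity equal $(1-t_it_{i'})F(0)+t_it_{i'}F(1)$, and both sides of the second vanish. Every 1-form is $dF$ for some $F$. On $dF$ the first identity follows by applying $d$, and by (a) the second becomes $(1-P_iP_{i'})\mu F=\mu(1-P_i)F$.
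\end{proof}

\begin{lem}\label{whitney}
We have $\sum_{l\in\tau}\omega^\tau_l=1$ and
$d\omega^\tau_\rho=\sum(-1)^{\dim\rho'-p}\,\omega^\tau_{\rho'}$,
the sum being over all $\rho'\subset\tau$ and $p$ with $d_p\rho'=\rho$.
\end{lem}

\begin{proof}
The sum $\sum_l(1-t_l)\prod_{q>l}t_q$ telescopes to $1$, because the first variable is zero. Now let $\rho=i_0\ldots i_r$. Differentiating a factor $t_l$ gives $\omega^\tau_{\rho\cup l}$ up to sign. If $l$ has position $p$ in $\rho\cup l$, then $dt_l$ must be moved past $r+1-p$ differentials, which gives the stated sign. If $i_0$ is not the first letter of $\tau$, we must also differentiate $1-t_{i_0}$. This produces $(-1)^{r+1}dt_{i_r}\cdots dt_{i_0}$ times the remaining factors. Multiplying by $1=\sum_{l<i_0}(1-t_l)\prod_{l<q<i_0}t_q$, with $l$ and $q$ in $\tau$, turns it into the sum of the terms with $p=0$.
\end{proof}

\begin{lem}\label{faces}
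Let $\sigma=\tau kj$, and let $i$ be a letter of $\tau$ other than the first. Let $\sigma_{\ge i}$ be the part of $\sigma$ from $i$ onwards. Then
$$c_\sigma|_{t_i=1}=c_{\sigma\setminus i}\>,\qquad c_\sigma|_{t_i=0}=c_{\sigma_{\ge i}}\>,$$
and the same holds for $w$, $z$ and $y$. Consequently
$$Pc_\sigma=\sum_{\emptyset\ne\rho\subset\tau}\omega^\tau_\rho\int c_{\rho kj}\>.$$
\end{lem}

\begin{proof}
At $t_i=1$ the forms $\omega^\tau_\rho$ with $i\in\rho$ vanish, and the others become $\omega^{\tau\setminus i}_\rho$. At $t_i=0$ those with $\min\rho<i$ vanish, and the others become $\omega^{\tau_{\ge i}}_\rho$. This proves the statement for $w_\sigma$. By Lemma~\ref{homotopy}(b), the statement for $c_\sigma$ then implies those for $z_\sigma$ and $y_\sigma$.

For $c_\sigma$ we use induction on dimension. Write $\tau=\pi l$, with $l$ its last letter. If $i\ne l$, apply the inductive hypothesis to $y_{\tau j}$ and $y_{\tau k}$. If $i=l$, then \eqref{table} gives
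$$y_{\tau j}|_{t_l=0}=e_{lj}\>,\qquad
y_{\tau j}|_{t_l=1}=e_{lj}*(-c_{\pi lj})=(-y_{\pi l})*y_{\pi j}\>,$$
and the same with $k$ in place of $j$. Substitute these into $c_\sigma$. At $t_l=0$ we get $c_{lkj}$. At $t_l=1$ the factor $y_{\pi l}$ cancels and we get $c_{\pi kj}$.

By definition, $Pc_\sigma$ is a sum over the faces of the cube. A face is given by a set $Z$ of variables equal to $0$, a set $O$ of variables equal to $1$, and a set $S$ of free variables. It contributes the integral of $c_\sigma$ over the face, multiplied by $\prod_Z(1-t_l)\prod_Ot_l$ and by the differentials of $S$ in decreasing order. Let $i_0$ be the largest index in $Z$, or the first letter of $\tau$ if $Z$ is empty. The restriction of $c_\sigma$ to the face is $c_{\rho kj}$, where $\rho$ consists of $i_0$ and the indices in $S$ above $i_0$. If $S$ has an index below $i_0$, the corresponding differential is absent and the integral vanishes. For fixed $\rho$, the remaining faces differ only in how the variables below $i_0$ are shared between $Z$ and $O$. Summing over these choices gives the factor $\omega^\tau_\rho$.
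\end{proof}

\begin{lem}\label{centre}
In the notation of Section~6, $u_i$ and $v_j$ have constant terms $1$ and $1/N$, and
$$\Pi_{ij}=u_iv_j\>,\qquad\D u_i=u_i\alpha_\sigma-a_iu_i\>.$$
\end{lem}

\begin{proof}
Since $(2E-1)^2=1+4(E^2-E)$, we have $(2\Pi-1)^2=1$, so $\Pi$ is idempotent. Its constant term is that of $E$, the matrix with all entries $1/N$. This gives the constant terms of $u_i$ and $v_j$. Regard $u$ as a column and $v$ as a row. Then $\Pi u=u$, $v\Pi=v$ and $vu=1$. Thus $\Pi-uv$ is an idempotent without constant term, and so it is zero.

Let $A$ be the diagonal matrix with entries $a_i$. The matrices $M$ of degree zero with $\D M=MA-AM$ form a closed unital subalgebra. It contains $E$, by \eqref{gauge} and (F1), and therefore it contains $\Pi$. Applying $\D\Pi=\Pi A-A\Pi$ to the column $\one$ of ones gives
$$\D u=uvA\one-Au=u\alpha_\sigma-Au\>.\qedhere$$
\end{proof}

\begin{thebibliography}{BFMT2}

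\bibitem[A]{A} J.~F.~Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. USA 42 (1956), 409--412.

\bibitem[Al]{Al} B.~I.~Albert, \emph{The Dupont homotopy formula and stellar subdivision}, arXiv:1902.00627.

\bibitem[BM]{BM} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. 29 (1971), 197--205.

\bibitem[BFMT1]{BFMT1} U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e, \emph{Lie models of simplicial sets and representability of the Quillen functor}, Israel J. Math. 238 (2020), 313--358.

\bibitem[BFMT2]{BFMT2} U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e, \emph{Symmetric Lie models of a triangle}, arXiv:1802.01121.

\bibitem[Ch]{Ch} M.~K.~Chari, \emph{On discrete Morse functions and combinatorial decompositions}, Discrete Math. 217 (2000), 101--113.

\bibitem[CG]{CG} X.~Z.~Cheng and E.~Getzler, \emph{Transferring homotopy commutative algebraic structures}, arXiv:math/0610912.

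\bibitem[D]{D} J.~L.~Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976), 233--245.

\bibitem[Fe]{Fe} B.~Fedosov, \emph{Deformation Quantization and Index Theory}, Akademie Verlag, 1996.

\bibitem[Fo]{Fo} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. 134 (1998), 90--145.

\bibitem[Fu]{Fu} M.~Fuentes, preprint (2024) on a Baker--Campbell--Hausdorff product in degree one and a Lie model of the 4-simplex. Cited from memory; no result of it is used here.

\bibitem[GGL]{GGL} N.~Gadish, I.~Griniasty and R.~Lawrence, \emph{An explicit symmetric DGLA model of a bi-gon}, arXiv:1705.08483.

\bibitem[Ge]{Ge} E.~Getzler, \emph{Higher holonomy for curved $L_\infty$-algebras 1: simplicial methods}, arXiv:2408.11157.

\bibitem[GL1]{GL1} I.~Griniasty and R.~Lawrence, \emph{An explicit symmetric DGLA model of a triangle}, Higher Structures 3 (2019), 1--16.

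\bibitem[GL2]{GL2} I.~Griniasty and R.~Lawrence, \emph{Explicit symmetric DGLA models of 3-cells}, arXiv:2002.12329.

\bibitem[H]{H} V.~Hinich, \emph{Deformations of homotopy algebras}, arXiv:math/9904145.

\bibitem[K]{K} D.~M.~Kan, \emph{On homotopy theory and c.s.s. groups}, Ann. of Math. 68 (1958), 38--53.

\bibitem[LS]{LS} R.~Lawrence and D.~Sullivan, \emph{A formula for topology/deformations and its significance}, Fund. Math. 225 (2014), 229--242; arXiv:math/0610949.

\bibitem[M]{M} A.~M.~Medina-Mardones, \emph{The diagonal of cellular spaces and effective algebro-homotopical constructions}, arXiv:2111.06164.

\bibitem[RV]{RV} D.~Robert-Nicoud and B.~Vallette, \emph{Higher Lie theory}, arXiv:2010.10485.

\bibitem[S]{S} D.~Sullivan, appendix to T.~Tradler and M.~Zeinalian, \emph{Infinity structure of Poincar\'e duality spaces}, Algebr. Geom. Topol. 7 (2007), 233--260.

\end{thebibliography}

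\end{document}
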